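\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\PP}{\mathbb{P}}

\title{The subdivision conjecture for star-flip graphs and rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H'$ be the graph obtained from $H$ by subdividing every edge once. Kang, Kim and Liu conjectured that if a bipartite graph $H$ satisfies $\ex(n,H)=O(n^{2-1/\rho})$, then $\ex(n,H')=O(n^{3/2-1/(2\rho)})$. A simple sampling argument gives this with $2\rho-1$ in place of $\rho$.

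We prove the predicted bound, with $\rho=r$, for every $r$-star-flip graph. In particular, the conjecture holds for the Cartesian product of any two trees. We also prove the conjecture with $\rho+2$ in place of $\rho$ for large powers of an arbitrary rooted tree, and with $\rho+3$ for a broad class of layered graphs. The full conjecture remains open.
\end{abstract}

\section{Introduction}

For a graph $H$, let $\ex(n,H)$ be the largest number of edges in an $n$-vertex graph with no copy of $H$. Erd\H{o}s and Simonovits conjectured that every rational number in $[1,2]$ is the exponent of $\ex(n,H)$ for some $H$. Bukh and Conlon \cite{BC} proved this for finite families, and a proof for single graphs was found recently \cite{AB,RE}. Two stronger statements had been proposed as routes to that result. One is the conjecture of Bukh and Conlon on powers of rooted trees. The other, which the recent proof replaces by a variant, is the subject of this paper. Throughout, $H'$ denotes the graph obtained from $H$ by subdividing each edge once.

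\begin{conjecture}[Subdivision conjecture \cite{KKL}]\label{conj:KKL}
Let $H$ be a bipartite graph and $\rho>1$. If $\ex(n,H)=O(n^{2-1/\rho})$, then $\ex(n,H')=O(n^{\frac32-\frac1{2\rho}})$.
\end{conjecture}

This is the usual statement that the exponent $1+\alpha$ becomes $1+\alpha/2$, written in terms of $\rho=1/(1-\alpha)$. For $K_{s,t}$ with $t$ large it was proved by Conlon, Janzer and Lee \cite{CJL}, and for the subdivisions of these graphs by Janzer \cite{Janzer}. Jiang, Longbrake and Yepremyan \cite{JLY} proved it for large powers of a two-parameter family of trees of height two, and singled out the general case as wide open. For arbitrary $H$ there is the following easy bound, for which we claim no novelty. It loses a factor of about two in $\rho$.

\begin{proposition}\label{prop:easy}
Under the hypothesis of Conjecture~\ref{conj:KKL}, $\ex(n,H')=O(n^{\frac32-\frac1{2(2\rho-1)}})$.
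\end{proposition}

We do not settle Conjecture~\ref{conj:KKL}. We remove this loss for one large class of graphs, and reduce it to an additive constant for two others. The first class was introduced by Wang and Yang \cite{WY}.

\begin{definition}[Star-flip graphs]\label{def:flip}
Start with a tree, called the \emph{seed}, and declare all its subtrees \emph{live}. A \emph{flip of size $k\ge1$} is the following operation. Choose a live tree $T$ and a vertex $c$ of degree $k$ in $T$, and add a new vertex $x$ with neighborhood $N_T(c)$. For every live tree $S$ that contains $c$ and has $N_S(c)=N_T(c)$, declare live the tree obtained from $S$ by replacing $c$ with $x$, together with all its subtrees. Live trees remain live. An \emph{$r$-star-flip graph} is a graph obtained from a seed by flips of size at most $r$.
\end{definition}

\begin{theorem}[\cite{WY}]\label{thm:WY}
If $r\ge2$ and $H$ is an $r$-star-flip graph, then $\ex(n,H)=O(n^{2-1/r})$. The Cartesian product of two trees, each with at least one edge, is a $2$-star-flip graph.
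\end{theorem}

Our main result is the bound that Conjecture~\ref{conj:KKL} predicts from Theorem~\ref{thm:WY}.

\begin{theorem}[Main theorem]\label{thm:main}
If $r\ge2$ and $H$ is an $r$-star-flip graph, then
\[\ex(n,H')=O(n^{\frac32-\frac1{2r}}).\]
\end{theorem}

Hence the conjecture holds for every subgraph $H$ of an $r$-star-flip graph such that $\ex(n,H)=\Omega(n^{2-1/r})$. Since $\ex(n,C_4)=\Theta(n^{3/2})$, this applies to products of trees, and in particular to the grids studied in \cite{BJST}.

\begin{corollary}
If $T_1,T_2$ are trees with at least one edge, then $\ex(n,(T_1\Box T_2)')=O(n^{5/4})$, and Conjecture~\ref{conj:KKL} holds for $T_1\Box T_2$.
\end{corollary}

To state the next result, we recall some notions from \cite{BC}. A \emph{rooted graph} $(F,R)$ is a graph $F$ with a nonempty independent set $R\subsetneq V(F)$ of \emph{roots}. Its \emph{power} $F^\ell$ is formed from $\ell$ disjoint copies of $F$ by identifying corresponding roots. Let $e_S$ be the number of edges meeting a set $S$, and let $\rho(F)=e(F)/|V(F)\setminus R|$. We call $(F,R)$ \emph{balanced} if $e_S\ge\rho(F)|S|$ for all $S\subseteq V(F)\setminus R$.

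\begin{theorem}[\cite{BC}; see {\cite[Lemma 2.3]{KKL}}]\label{thm:BC}
If $(F,R)$ is a balanced rooted bipartite graph with $\rho(F)\ge1$ and $\ell$ is sufficiently large, then $\ex(n,F^\ell)=\Omega(n^{2-1/\rho(F)})$.
\end{theorem}

The results of \cite{CJL,Janzer,JLY} mentioned above concern powers of special trees. The following theorem applies to all of them and to every other rooted tree, at the price of an additive constant.

\begin{theorem}\label{thm:trees}
Let $(T,R)$ be a rooted tree and let $\ell$ be sufficiently large.
\begin{enumerate}
\item If $\rho\ge1$ and $\ex(n,T^\ell)=O(n^{2-1/\rho})$, then $\ex(n,(T^\ell)')=O(n^{\frac32-\frac1{2(\rho+2)}})$.
\item If $(T,R)$ is balanced, then
\[\Omega\big(n^{\frac32-\frac1{2\rho(T)}}\big)\le \ex(n,(T^\ell)')\le O\big(n^{\frac32-\frac1{2(\rho(T)+2)}}\big).\]
\end{enumerate}
\end{theorem}

The first part does not require the exponent of $T^\ell$ to be known. The second proves the Bukh--Conlon prediction for the subdivision of any balanced tree, up to replacing $\rho(T)$ by $\rho(T)+2$.

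Finally, call $H$ \emph{$r$-layered} if $V(H)$ has a partition $V_1,\dots,V_m$ such that every edge joins two consecutive parts and every vertex of $V_i$ has at most $r$ neighbors in $V_{i-1}$. Examples include Cartesian products of $r$ trees and the $r$-fold blow-ups of trees considered in \cite{GJN}.

\begin{theorem}\label{thm:layered}
If $H$ is $r$-layered, then $\ex(n,H')=O(n^{\frac32-\frac1{2(r+3)}})$.
\end{theorem}

If such an $H$ contains $K_{r,t}$ with $t>(r-1)!$, then $\ex(n,H)=\Omega(n^{2-1/r})$ by \cite{ARS}. So Conjecture~\ref{conj:KKL} holds for $H$ with $\rho+3$ in place of $\rho$.

Let us describe the method and its sources. A copy of $H'$ in a graph $G$ is a copy of $H$ in the square of $G$ whose edges have distinct midpoints. We build such a copy at random. Each new vertex is a conditionally independent copy of an old one, as in work on Sidorenko's conjecture \cite{CKLL} and in \cite{WY}. The difficulty is that a new vertex may have many possible positions which all use the same midpoint. This is the obstruction that the anchored subfamilies of \cite{JLY} are designed to handle. We rule it out in two ways. Lemma~\ref{lem:typical} loses nothing in the exponent, and it uses the bound on $\ex(n,H)$ as a black box. Lemma~\ref{lem:twin} applies to an arbitrary distribution, at the cost of one extra neighbor. Our treatment of heavy pairs follows \cite{CL,CJL}, and the auxiliary walk in Section~\ref{sec:layered} is in the spirit of nested dependent random choice \cite{FS,JL}.

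The paper is organized as follows. Section~\ref{sec:notation} sets up notation and collects basic estimates. Section~\ref{sec:mid} contains the two lemmas on midpoints. Theorems~\ref{thm:main} and~\ref{thm:trees} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:layered} in Section~\ref{sec:layered}.

\section{Notation and basic estimates}\label{sec:notation}

Fix a bipartite graph $H$ with at least one edge, and let $L=e(H)$. A \emph{host} is a $d$-regular $H'$-free bipartite graph $G$ with parts $X,Y$, each of size $n$. We use the following regularization lemma, in the form recorded in \cite{RE}.

\begin{lemma}[\cite{CJMM}]\label{lem:regular}
For every $0<\beta<1$ there is $\delta>0$ with the following property. If $c>0$ and $N$ is sufficiently large in terms of $\beta$ and $c$, then every $N$-vertex graph with at least $cN^{1+\beta}$ edges has a regular subgraph on $m\ge N^\delta$ vertices with at least $\delta cm^{1+\beta}$ edges.
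\end{lemma}

Every graph has a bipartite subgraph containing half of its edges. Therefore, to prove $\ex(n,H')=O(n^{1+\beta})$, it is enough to find a constant $C$ such that no host has $d\ge Cn^\beta$.

\begin{definition}[Heavy and light pairs]
Two vertices in the same part of a host form a \emph{heavy} pair if they are equal or have at least $L$ common neighbors. Otherwise they form a \emph{light} pair.
\end{definition}

\begin{lemma}\label{lem:heavy}
For every $\varepsilon>0$ there is $K=K(\varepsilon,H)$ such that the following holds in every host. If a probability distribution on $X$ or on $Y$ gives mass at most $1/K$ to each vertex, then two independent samples from it form a heavy pair with probability at most $\varepsilon$.
\end{lemma}

\begin{proof}
The graph of heavy pairs of distinct vertices is $H$-free, since otherwise we could greedily choose distinct midpoints for the $L$ edges of $H$. Take $M$ independent samples. They are distinct with probability at least $1-\binom M2/K$, and in that case at most $\ex(M,H)$ of the pairs are heavy. The probability in question is thus at most $\ex(M,H)/\binom M2+\binom M2/K$. Since $\ex(M,H)=o(M^2)$ by \cite{KST}, it suffices to choose $M$ and then $K$ large.
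\end{proof}

A \emph{random leg} from $v\in X$ is a pair $(y,u)$, where $y$ is uniform in $N(v)$ and $u$ is uniform in $N(y)$. We write
\[w(v,u)=|N(v)\cap N(u)|/d^2\]
for the probability that the leg ends at $u$. If $v$ is uniform in $X$, then so is $u$, and given $y$ the vertices $v,u$ are independent and uniform in $N(y)$. Hence Lemma~\ref{lem:heavy} gives the following.
\begin{equation}\label{eq:leg}
\text{If $v$ is uniform and $d\ge K(\varepsilon,H)$, then $w(v,u)\le L/d^2$ with probability at least $1-\varepsilon$.}
\end{equation}

\begin{definition}[Guessing probability]
For random variables $A,B$ with finite ranges, let
\[\gamma(A\mid B)=\max_g\PP(A=g(B))=\mathbb E\max_a\PP(A=a\mid B),\]
where $g$ ranges over all functions.
\end{definition}

Two properties follow at once from the definition.
\begin{enumerate}
\item[(G1)] If $\mathcal L(B)$ is a set of size at most $K$ determined by $B$, then $\PP(A\in\mathcal L(B))\le K\gamma(A\mid B)$.
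\item[(G2)] If $A^*$ is sampled from the conditional law of $A$ given $B$ using fresh randomness, then $A^*$ equals any given previously generated random variable with probability at most $\gamma(A\mid B)$.
\end{enumerate}

In the next lemma, $\PP(v\mid W)$ denotes the conditional probability of the value that $v$ actually takes, and similarly for the other variables.

\begin{lemma}\label{lem:center}
Let $u_1,\dots,u_j$ be conditionally independent given $(W,v)$, and let $Q_1,\dots,Q_j$ be probability distributions determined by $W$. Suppose that, with probability at least $1-\varepsilon$,
\[\PP(v\mid W)\le\theta\quad\text{and}\quad \PP(u_s\mid W,v)\le\Lambda Q_s(u_s)\ \text{ for all } s\in[j].\]
Then $\gamma(v\mid W,u_1,\dots,u_j)\le\varepsilon+\theta\Lambda^j$.
\end{lemma}

\begin{proof}
Fix a function $g$ and condition on $W$. An outcome $(v,u_1,\dots,u_j)$ satisfying the displayed inequalities has probability at most $\theta\Lambda^j\prod_sQ_s(u_s)$. For each value of $(u_1,\dots,u_j)$, only one value of $v$ equals $g(W,u_1,\dots,u_j)$. Summing over $(u_1,\dots,u_j)$ gives the bound.
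\end{proof}

\section{Guessing a midpoint}\label{sec:mid}

In this section we show that if a vertex is hard to guess from the endpoints of some legs, then so are the midpoints of these legs. The first lemma is where the extremal number of $H$ enters.

Let $\mu$ be a probability distribution on $X$. For $y\in Y$, let $m(y)=\mu(N(y))$. When $m(y)>0$, let $\mu_y$ be $\mu$ conditioned on $N(y)$, and let $q(y)$ be the probability that two independent samples from $\mu_y$ form a light pair.

\begin{lemma}\label{lem:sampling}
Suppose that $\ex(n,H)=O(n^{1+\alpha})$, where $0<\alpha<1$. There is $C_1=C_1(H,\alpha)$ such that for every host, every distribution $\mu$ on $X$ and every $\tau>0$,
\[\sum_{y:\,m(y)>\tau}m(y)q(y)\le C_1\tau^{-\alpha}.\]
\end{lemma}

\begin{proof}
Choose $C_0$ with $\ex(n,H)\le C_0n^{1+\alpha}$ for all $n$. Let $M\ge2$ be a power of two, and take independent samples $x_1,\dots,x_M$ from $\mu$. Call $y\in Y$ \emph{useful} if $x_i\in N(y)$ for exactly two indices $i$, and the corresponding two vertices form a light pair. Let $Z$ be the graph on $\{x_1,\dots,x_M\}$ whose edges are the pairs arising in this way.

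Each useful vertex gives exactly one edge of $Z$. So the edges of $Z$ have distinct midpoints in $G$, and $Z$ is $H$-free. Each edge of $Z$ arises from fewer than $L$ useful vertices. Hence there are always at most $LC_0M^{1+\alpha}$ useful vertices.

Let $Y_M=\{y:1/M<m(y)\le2/M\}$. A vertex $y\in Y_M$ is useful with probability
\[\binom M2m(y)^2(1-m(y))^{M-2}q(y)\ge\frac{q(y)}{4e^2}.\]
Taking expectations gives $\sum_{y\in Y_M}q(y)\le4e^2LC_0M^{1+\alpha}$, and so
\[\sum_{y\in Y_M}m(y)q(y)\le8e^2LC_0M^\alpha.\]
Every $y$ with $m(y)>\tau$ lies in $Y_M$ for some $M<2/\tau$. Summing the geometric series completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:easy}]
Let $\alpha=1-1/\rho$ and let $\mu$ be uniform. Then $m(y)=d/n$ for all $y$, and $q(y)\ge1/2$ by Lemma~\ref{lem:heavy} once $d$ is large. Lemma~\ref{lem:sampling} with $\tau=d/(2n)$ gives $d/2\le C_1(2n/d)^\alpha$. Thus $d=O(n^{\alpha/(1+\alpha)})$, and $\frac{\alpha}{1+\alpha}=\frac12-\frac1{2(2\rho-1)}$.
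\end{proof}

The next lemma is the key to Theorem~\ref{thm:main}. It works at exactly the conjectured density, and it makes no assumption on the distribution of $(W,v)$.

\begin{lemma}\label{lem:typical}
Suppose that $\ex(n,H)=O(n^{1+\alpha})$, where $1/2\le\alpha<1$. For every $\varepsilon>0$ there are $K$ and $C$ such that the following holds in every host with $d\ge Cn^{\alpha/2}$. Let $v\in X$ and $W$ be random variables, and given $(W,v)$ let $(y,u)$ be a random leg from $v$. Then
\[\gamma(y\mid W,u)\le K\gamma(v\mid W,u)+\varepsilon.\]
\end{lemma}

\begin{proof}
Both guessing probabilities are averages over $W$, so we may condition on $W$ and omit it. Let $\mu$ be the law of $v$. For $z\in Y$ we have $\PP(y=z)=m(z)/d$. Given $y=z$, the vertex $v$ has law $\mu_z$ and $u$ is uniform in $N(z)$. Put
\[\eta=\varepsilon/3,\qquad \tau=\eta d^2/n,\qquad K=K(1/2,H)/\eta.\]
Call $x\in X$ \emph{popular for $z$} if $\mu_z(x)\ge1/K$. Fix a function $g$. We cover the event $y=g(u)$ by three cases.

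\medskip
\noindent\textbf{Case 1: $m(y)\le\tau$.} Each value of $(y,u)$ in this case has probability at most $\tau/d^2$, and at most $n$ values satisfy $y=g(u)$. The contribution is at most $n\tau/d^2=\eta$.

\medskip
\noindent\textbf{Case 2: $v$ is popular for $y$.} At most $K$ vertices are popular for $g(u)$. By (G1), the contribution is at most $K\gamma(v\mid u)$.

\medskip
\noindent\textbf{Case 3: $m(y)>\tau$ and $v$ is not popular for $y$.} Let $s(z)$ be the total $\mu_z$-mass of the vertices that are not popular for $z$. Suppose that $s(z)\ge\eta$. After conditioning $\mu_z$ on these vertices, every mass is at most $1/(K\eta)$. Lemma~\ref{lem:heavy} then gives $q(z)\ge s(z)^2/2\ge\eta s(z)/2$. Thus $s(z)\le\eta+2q(z)/\eta$ for every $z$ with $m(z)>0$. By Lemma~\ref{lem:sampling}, this case has probability
\[\sum_{z:\,m(z)>\tau}\frac{m(z)s(z)}d\le\eta+\frac{2C_1\tau^{-\alpha}}{\eta d}
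=\eta+\frac{2C_1}{\eta^{1+\alpha}}\cdot\frac{n^\alpha}{d^{1+2\alpha}}.\]
Since $\alpha\ge1/2$, we have $d^{1+2\alpha}\ge d^2\ge C^2n^\alpha$. So the last term is at most $\eta$ when $C$ is large.

\medskip
The three contributions add up to at most $K\gamma(v\mid u)+\varepsilon$.
\end{proof}

In Section~\ref{sec:layered} the legs will not be uniformly random. There we use the following lemma instead. The idea is that guessing two independent midpoints nearly determines the center.

\begin{lemma}\label{lem:twin}
For every $\varepsilon>0$ there is $K$ such that the following holds in every host. Let $Z,v,y,u$ be random variables with $v\in X$ and $y\in N(v)$. Let $(y^*,u^*)$ be a conditionally independent copy of $(y,u)$ given $(Z,v)$. Then
\[\gamma(y\mid Z,u)^2\le L\gamma(v\mid Z,u,u^*)+K\gamma(y\mid Z,v)+\varepsilon.\]
\end{lemma}

\begin{proof}
Let $K=K(\varepsilon,H)$. Let $g$ attain $\gamma(y\mid Z,u)$, and let $E$ be the event that both $y=g(Z,u)$ and $y^*=g(Z,u^*)$. Conditioning on $(Z,v)$ and applying Jensen's inequality gives $\PP(E)\ge\gamma(y\mid Z,u)^2$.

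If $E$ holds and the pair $y,y^*$ is light, then $v$ is one of the fewer than $L$ common neighbors of $g(Z,u)$ and $g(Z,u^*)$. By (G1), this has probability at most $L\gamma(v\mid Z,u,u^*)$.

By Markov's inequality, the conditional law of $y$ given $(Z,v)$ has a mass exceeding $1/K$ with probability at most $K\gamma(y\mid Z,v)$. When it has no such mass, the pair $y,y^*$ is heavy with conditional probability at most $\varepsilon$, by Lemma~\ref{lem:heavy}. Adding these bounds proves the lemma.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:trees}}\label{sec:main}

In this section and the next, we consider a host with $d\ge Cn^\beta$ for a fixed $\beta>0$. We write $o(1)$ for a quantity that tends to zero as $C\to\infty$, uniformly over such hosts. Note that $d\ge C$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=1-1/r\ge1/2$. By Theorem~\ref{thm:WY}, $\ex(n,H)=O(n^{1+\alpha})$. Suppose that $G$ is a host with $d\ge Cn^{\alpha/2}$. We show that $G$ contains $H'$ if $C$ is large, which is a contradiction.

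\begin{claim}\label{cl:spider}
Let $1\le k\le r$. Let $v$ be uniform in $X$, let $(y_1,u_1),\dots,(y_k,u_k)$ be independent random legs from $v$, and let $U=(u_1,\dots,u_k)$. Then $\gamma(v\mid U)=o(1)$, and $\gamma(y_s\mid U)=o(1)$ for every $s\in[k]$.
\end{claim}

\begin{proof}
By \eqref{eq:leg}, we may apply Lemma~\ref{lem:center} with $W$ constant, each $Q_s$ uniform, $\theta=1/n$ and $\Lambda=Ln/d^2\le Ln^{1/r}/C^2$. This gives $\gamma(v\mid U)\le o(1)+(L/C^2)^k=o(1)$. For $y_s$, apply Lemma~\ref{lem:typical} with $W=(u_t)_{t\ne s}$ and with $\varepsilon$ arbitrarily small.
\end{proof}

For a tree $S$, let $\nu_S$ be the uniform distribution on homomorphisms $S'\to G$ that map $V(S)$ into $X$. Since $G$ is regular, $\nu_S$ can be generated from any vertex of $S'$ by mapping that vertex uniformly into its part and then mapping each further vertex to a uniform neighbor of the image of its predecessor. In particular, the restriction of $\nu_S$ to a subtree $S_0$ is $\nu_{S_0}$.

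A \emph{spider with feet} $(u_1,\dots,u_k)$ is a tuple $(v,y_1,\dots,y_k)$ with $y_s\in N(v)\cap N(u_s)$ for all $s$. Let $c\in V(S)$ have neighbors $a_1,\dots,a_k$ in $S$. Under $\nu_S$, condition on the images of all vertices of $S'$ other than $c$ and its $k$ neighbors in $S'$. The remaining images then form a uniformly random spider whose feet are the images of $a_1,\dots,a_k$.

We define a random homomorphism $\phi:H'\to G$ by running the process of \cite{WY} on subdivided trees. Sample $\phi$ on the subdivision of the seed $S_0$ according to $\nu_{S_0}$. Suppose that a flip adds a copy $x$ of $c$ with neighbors $a_1,\dots,a_k$. Using fresh randomness, map $x$ and the midpoints of $xa_1,\dots,xa_k$ to a uniformly random spider with feet $\phi(a_1),\dots,\phi(a_k)$. Such a spider exists, because $c$ already provides one.

\begin{claim}\label{cl:live}
For every live tree $S$, the restriction of $\phi$ to $S'$ has law $\nu_S$.
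\end{claim}

\begin{proof}
This holds for subtrees of the seed. Consider a flip as above, and a live tree $S$ with $N_S(c)=\{a_1,\dots,a_k\}$ for which the claim holds. Given the other images on $S'$, the old spider at $c$ and the new spider at $x$ have the same conditional law. So the claim holds for the tree obtained by replacing $c$ with $x$, and hence for its subtrees.
\end{proof}

It remains to show that $\phi$ is likely to be injective. Two given vertices of the subdivided seed have the same image with probability at most $1/d$. Now consider a flip. The star formed by $c$ and $a_1,\dots,a_k$ is live. By Claim~\ref{cl:live}, the new spider and its feet therefore have the distribution considered in Claim~\ref{cl:spider}. By that claim and (G2), each vertex of the new spider coincides with any given earlier image with probability $o(1)$. Two midpoints of the new spider coincide with probability $1/d$, and its center lies in the other part of $G$. A union bound over the pairs of vertices of $H'$ shows that $\phi$ is injective with probability $1-o(1)$.
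\end{proof}

To deduce Theorem~\ref{thm:trees}, we place every power of a rooted tree inside a star-flip graph.

\begin{lemma}\label{lem:power}
Let $(T,R)$ be a rooted tree in which every non-root is adjacent to at most $r$ roots. For every $\ell$, the graph $T^\ell$ is a subgraph of an $(r+2)$-star-flip graph.
\end{lemma}

\begin{proof}
In each component $D$ of $T-R$, choose a top vertex and measure depth from it. Replace $D$ by a path $h_{D,0}h_{D,1}\cdots h_{D,t+1}$, where $t$ is the largest depth in $D$. Join a root to $h_{D,i}$ if it is adjacent in $T$ to a vertex of $D$ of depth $i$. Contracting these paths gives the same tree as contracting the components of $T-R$ in $T$. So the graph we have built is a tree, and we take it as the seed. Let $P_{D,i}$ be its subtree formed by the vertices $h_{D,j}$ with $j\ge i$ and the roots adjacent to them.

For each of the $\ell$ copies of each component $D$, we add the vertices in order of depth. We maintain that, once a vertex $v$ of depth $i$ has been added, the tree $B_v$ obtained from $P_{D,i+1}$ by joining $v$ to $h_{D,i+1}$ is live.

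To add a vertex $v$ of depth $i$, start from $P_{D,0}$ if $i=0$, and from $B_p$ if $v$ has parent $p$. Delete the roots at $h_{D,i}$ that are not neighbors of $v$ in $T$. The resulting tree is live. In it, the neighbors of $h_{D,i}$ are the roots adjacent to $v$, the vertex $h_{D,i+1}$, and the parent $p$ if there is one. Flip $h_{D,i}$ in this tree and call the new vertex $v$. The flip has size at most $r+2$, it gives $v$ its edges to its parent and to the roots, and it makes $B_v$ live. The final graph contains $T^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $r\ge1$ be the largest number of roots adjacent to a single non-root, and let $v$ be a non-root attaining it. By Lemma~\ref{lem:power} and Theorem~\ref{thm:main},
\[\ex(n,(T^\ell)')=O(n^{\frac32-\frac1{2(r+2)}}).\]

For the first part, it suffices to show that $r\le\rho$. This is clear if $r=1$. Otherwise, note that $T^\ell$ contains $K_{r,\ell}$, and that $\ex(n,K_{r,\ell})=\Omega(n^{2-1/r})$ for $\ell>(r-1)!$ by \cite{ARS}.

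For the second part, write $\rho=\rho(T)\ge1$. Let $S$ be the set of non-roots other than $v$. Since $T$ is balanced, $r=e(T)-e_S\le\rho(|S|+1)-\rho|S|=\rho$. This gives the upper bound.

For the lower bound, root $T'$ at $R$. Then $(T^\ell)'=(T')^\ell$ and $\rho(T')=2\rho/(\rho+1)$, so $2-1/\rho(T')=\frac32-\frac1{2\rho}$. By Theorem~\ref{thm:BC}, it is enough to check that $T'$ is balanced. Consider a set $S\cup M$ of non-roots of $T'$, where $S\subseteq V(T)$ and $M$ consists of midpoints. Let $b$ be the number of edges of $T$ that have an endpoint in $S$ or their midpoint in $M$. Then $b\ge\rho|S|$ and $b\ge|M|$. The number of edges of $T'$ meeting $S\cup M$ is at least
\[b+|M|\ge\frac{2b+2\rho|M|}{\rho+1}\ge\frac{2\rho}{\rho+1}(|S|+|M|),\]
where the first inequality is equivalent to $(\rho-1)(b-|M|)\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:layered}}\label{sec:layered}

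Let $V_1,\dots,V_m$ be the layers of $H$, and put $V_0=\emptyset$. The \emph{parents} of $v\in V_i$ are its neighbors in $V_{i-1}$. Suppose that $G$ is a host with $d\ge Cn^{\frac12-\frac1{2(r+3)}}$, so that
\begin{equation}\label{eq:density}
d^{2r+6}\ge C^{2r+6}n^{r+2}.
\end{equation}
We construct a random homomorphism $\phi:H'\to G$ together with an auxiliary random walk $h_0,k_0,h_1,k_1,\dots,h_{m+1}$. The vertices of $V_i$ will be mapped to conditional copies of $h_i$. Each $v\in V_i$ will also receive an auxiliary midpoint $\lambda(v)\in N(\phi(v))\cap N(h_{i+1})$.

To begin, let $h_0$ be uniform in $X$, let $(k_0,h_1)$ be a random leg from $h_0$, and put $W_1=h_0$. For $i=1,\dots,m$, stage $i$ consists of the following steps.
\begin{enumerate}
\item Using fresh randomness, choose a random leg $(k_i,h_{i+1})$ from $h_i$.
\item Treat the vertices $v\in V_i$ one at a time. Let $a_1,\dots,a_{j-1}$ be the parents of $v$, so that $j\le r+1$. Put
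\[(y_s,u_s)=(\lambda(a_s),\phi(a_s))\ \text{ for } s<j,\qquad (y_j,u_j)=(k_i,h_{i+1}).\]
Then $(h_i,y_1,\dots,y_j)$ is a spider with feet $(u_1,\dots,u_j)$. Let
\[Z_v=(W_i,u_1,\dots,u_{j-1}),\qquad D_v=(Z_v,h_{i+1}).\]
Using fresh randomness, sample a spider from the conditional law of $(h_i,y_1,\dots,y_j)$ given $D_v$. Its center is $\phi(v)$, its first $j-1$ midpoints are the images of the midpoints of $va_1,\dots,va_{j-1}$, and its last midpoint is $\lambda(v)$.
\item Put $W_{i+1}=(W_i,h_i,\phi|_{V_{i-1}})$.
\end{enumerate}

The order of these steps has three consequences.
\begin{enumerate}
\item[(a)] The variables in $W_i$ are all generated before the leg $(k_{i-1},h_i)$, and they include $h_{i-1}$. Hence $\PP(h_i=x\mid W_i)=w(h_{i-1},x)$.
\item[(b)] If $a\in V_{i-1}$, then $Z_a$ is determined by $W_i$. Given $(W_i,h_i)$, the law of $(\lambda(a),\phi(a))$ is the conditional law of $(k_{i-1},h_{i-1})$ given $D_a=(Z_a,h_i)$.
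\item[(c)] For $v\in V_i$, the pairs $(y_1,u_1),\dots,(y_j,u_j)$ are conditionally independent given $(W_i,h_i)$.
\end{enumerate}

Fix $v\in V_i$, and let $\Lambda=1+CLn/d^2$.

\begin{claim}\label{cl:ratio}
For each $s\in[j]$ there is a probability distribution $Q_s$, determined by $W_i$, such that $\PP(u_s\mid W_i,h_i)\le\Lambda Q_s(u_s)$ with probability $1-o(1)$.
\end{claim}

\begin{proof}
Each vertex $h_i$ of the walk is uniform in $X$. So for $s=j$ the claim follows from \eqref{eq:leg}, with $Q_j$ uniform.

Now let $s<j$ and $a=a_s$. Define $Q_s(x)=\PP(h_{i-1}=x\mid Z_a)$, which is determined by $W_i$. Given $(Z_a,h_{i-1})$, the vertex $h_i$ is the end of a random leg from $h_{i-1}$. By (b) and Bayes' rule,
\[\PP(u_s=x\mid W_i,h_i)=Q_s(x)\,\frac{w(x,h_i)}{\PP(h_i\mid Z_a)}.\]
The pair $(u_s,h_i)$ has the same law as $(h_{i-1},h_i)$. So by \eqref{eq:leg}, $w(u_s,h_i)\le L/d^2$ with probability $1-o(1)$. Since $h_i$ takes at most $n$ values, the denominator is less than $1/(Cn)$ with probability at most $1/C$. Outside these two events, the fraction at $x=u_s$ is at most $CLn/d^2\le\Lambda$.
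\end{proof}

For $s\in[j]$, let $(y_s^*,u_s^*)$ be a further copy of $(y_s,u_s)$, conditionally independent of everything else given $(W_i,h_i)$. These copies are used only in the analysis.

\begin{claim}\label{cl:hub}
For each $s\in[j]$, we have $\gamma(h_i\mid D_v)\le\gamma(h_i\mid D_v,u_s^*)=o(1)$.
\end{claim}

\begin{proof}
The first inequality is immediate. By (a) and \eqref{eq:leg}, $\PP(h_i\mid W_i)\le L/d^2$ with probability $1-o(1)$. By (c) and Claim~\ref{cl:ratio}, we may apply Lemma~\ref{lem:center} to $u_1,\dots,u_j,u_s^*$. There are at most $r+2$ of these variables, and $\Lambda\ge1$. Using \eqref{eq:density}, we obtain
\[\gamma(h_i\mid D_v,u_s^*)\le o(1)+\frac L{d^2}\Lambda^{r+2}
\le o(1)+2^{r+2}\left(\frac L{C^2}+\frac{L^{r+3}}{C^{r+4}}\right)=o(1).\qedhere\]
\end{proof}

\begin{claim}\label{cl:mid}
For each $s\in[j]$, we have $\gamma(y_s\mid D_v)=o(1)$.
\end{claim}

\begin{proof}
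Apply Lemma~\ref{lem:twin} with center $h_i$, leg $(y_s,u_s)$ and $Z=(W_i,(u_t)_{t\ne s})$. By (c), the pair $(y_s^*,u_s^*)$ is a copy of the kind required there, and $\gamma(y_s\mid Z,h_i)=\gamma(y_s\mid W_i,h_i)$. In view of Claim~\ref{cl:hub}, it is enough to show that $\gamma(y_s\mid W_i,h_i)=o(1)$.

For $s=j$ this quantity equals $1/d$. So the claim holds for the last midpoint of every vertex of $H$. For $s<j$, (b) shows that the quantity equals $\gamma(k_{i-1}\mid D_{a_s})$. This is $o(1)$ by the case just proved, applied to $a_s$.
\end{proof}

By Claims~\ref{cl:hub} and~\ref{cl:mid} and (G2), each vertex of the spider sampled for $v$ coincides with any given vertex of an earlier spider with probability $o(1)$. In particular, the vertices $\lambda(a)$, $a\in V(H)$, are distinct with probability $1-o(1)$. The first $j-1$ midpoints of the spider sampled for $v$ have the same joint law as $\lambda(a_1),\dots,\lambda(a_{j-1})$, so they too are distinct with probability $1-o(1)$. A union bound shows that $\phi$ is injective with probability $1-o(1)$. For large $C$, this contradicts the assumption that $G$ is $H'$-free. \qed

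\section{Concluding remarks}

\begin{enumerate}
\item Lemma~\ref{lem:typical} holds for every $H$ satisfying the hypothesis of Conjecture~\ref{conj:KKL} with $\rho\ge2$. Our proof is restricted to star-flip graphs because the lemma needs each leg to be a uniformly random leg from its center, independent of the other data. We do not know how to avoid the extra neighbor in Lemma~\ref{lem:twin} when this fails. A natural next case is the $r$-fold blow-up $H$ of a tree. Here $\ex(n,H)=O(n^{2-1/r})$ by \cite{GJN}, while Theorem~\ref{thm:layered} gives the predicted bound for $H'$ only with $r+3$ in place of $r$.

\item It would be interesting to prove analogues of our results when each edge is replaced by a path of length $k\ge3$. Both lemmas on midpoints use the fact that a midpoint is adjacent to the center of its spider, and our arguments do not control the more distant vertices of a longer leg.
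\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AB} T. Adamczewski and T. F. Bloom, FrontierMath Erd\H{o}s, arXiv:2609.25050.
\bibitem{ARS} N. Alon, L. R\'onyai and T. Szab\'o, Norm-graphs: variations and applications, \emph{J. Combin. Theory Ser. B} 76 (1999), 280--290.
\bibitem{BJST} D. Brada\v{c}, O. Janzer, B. Sudakov and I. Tomon, The Tur\'an number of the grid, \emph{Bull. Lond. Math. Soc.} 55 (2023).
\bibitem{BC} B. Bukh and D. Conlon, Rational exponents in extremal graph theory, \emph{J. Eur. Math. Soc.} 20 (2018), 1747--1757.
\bibitem{CJMM} D. Chakraborti, O. Janzer, A. Methuku and R. Montgomery, Regular subgraphs at every density, 2026.
\bibitem{RE} D. Conlon, O. Janzer, T. Jiang, J. Kim, J. Lee, H. Liu, S. Longbrake and L. Yepremyan, A proof of the rational exponents conjecture, arXiv:2610.18713.
\bibitem{CJL} D. Conlon, O. Janzer and J. Lee, More on the extremal number of subdivisions, \emph{Combinatorica} 41 (2021).
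\bibitem{CKLL} D. Conlon, J. H. Kim, C. Lee and J. Lee, Some advances on Sidorenko's conjecture, \emph{J. Lond. Math. Soc.} 98 (2018).
\bibitem{CL} D. Conlon and J. Lee, On the extremal number of subdivisions, \emph{Int. Math. Res. Not.} (2021).
\bibitem{FS} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011).
\bibitem{GJN} A. Grzesik, O. Janzer and Z. L. Nagy, The Tur\'an number of blow-ups of trees, \emph{J. Combin. Theory Ser. B} 156 (2022).
\bibitem{Janzer} O. Janzer, The extremal number of the subdivisions of the complete bipartite graph, \emph{SIAM J. Discrete Math.} 34 (2020).
\bibitem{JL} T. Jiang and S. Longbrake, Tree-degenerate graphs and nested dependent random choice, \emph{SIAM J. Discrete Math.} 37 (2023).
\bibitem{JLY} T. Jiang, S. Longbrake and L. Yepremyan, Rational exponents near $3/2$, arXiv:2607.19607.
\bibitem{KKL} D. Y. Kang, J. Kim and H. Liu, On the rational Tur\'an exponents conjecture, \emph{J. Combin. Theory Ser. B} 148 (2021).
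\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.
\bibitem{WY} L. Wang and C. Yang, The Tur\'an number of the Cartesian product of trees via star-flip, arXiv:2607.28295.
\end{thebibliography}

\end{document}
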